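\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\hd}{head}
\DeclareMathOperator{\bd}{body}

\title[Intermediate Entropies without Expansiveness]
      {Intermediate Entropies without Expansiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

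\begin{document}

\begin{abstract}
We prove that a dynamical system with the approximate product property has
ergodic measures of every entropy below its topological entropy. No form of
expansiveness is assumed. In fact, every aperiodic ergodic automorphism of
smaller entropy is realized up to even Kakutani equivalence, and finitely
many integrals can be prescribed at the same time.
\end{abstract}

\maketitle

\section{Introduction}

The approximate product property is due to Pfister and Sullivan \cite{PS}.
It asks that long orbit segments can be traced one after another, with gaps
and tracing errors that take up a small proportion of the time. It is one of
the weakest relatives of specification. It follows from tempered
specification (also called weak or almost weak specification), from almost
specification, and from the gluing orbit property of \cite{BV}. Accounts of
these notions can be found in \cite{KLO} and \cite{Sunie}.

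A basic question about such a system $(X,f)$ is whether every number in
$[0,h(f))$ is the entropy of an ergodic measure. This is the property that
Katok conjectured for $C^2$ diffeomorphisms. Two kinds of positive answers
are known. In the first, the gaps can be prescribed. Improving a theorem of
Quas and Soo \cite{QS}, Burguet \cite{Bur} and Chandgotia and Meyerovitch
\cite{CM} showed that a homeomorphism with tempered specification contains
an isomorphic copy of every aperiodic ergodic automorphism of smaller
entropy. In the second, the gaps may vary but entropy at small scales is
under control. Sun \cite{Sunie} obtained all intermediate entropies and
pressures from the approximate product property together with asymptotic
entropy expansiveness. Li and Oprocha \cite{LO} had obtained all
intermediate entropies for transitive systems with shadowing and an upper
semi-continuous entropy function. As far as we know, the question has
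remained open when neither kind of control is available, even for the gluing
orbit property. We answer it in general.

\begin{theorem}\label{thment}
Assume that $(X,f)$ has the approximate product property. Then for every
$h\in[0,h(f))$ there is an ergodic measure $\nu$ with $h_\nu(f)=h$.
\end{theorem}

Here $h(f)$ may be infinite. Theorem \ref{thment} cannot come from an
embedding theorem like those of \cite{Bur,CM}, because a system with the
gluing orbit property and positive entropy may have no weakly mixing measure
(Example \ref{exrot}). Our main theorem shows that the embedding becomes
possible once a change of time is allowed. Let $\cM(f)$ be the space of
invariant Borel probability measures with the weak$^*$ topology. For a
continuous $\ph:X\to\RR^D$ put
$$R(\ph):=\Big\{\int\ph\,d\mu:\mu\in\cM(f)\Big\}.$$

\begin{theorem}\label{thmmain}
Assume that $(X,f)$ has the approximate product property. Let $U$ be a
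neighborhood of $\mu\in\cM(f)$, and let $\ph:X\to\RR^D$ be a continuous
function such that $\int\ph\,d\mu$ is in the relative interior of $R(\ph)$.
Let $S$ be an aperiodic ergodic automorphism with $h(S)<h_\mu(f)$. Then
there is an ergodic measure $\nu\in U$ such that
\begin{enumerate}
\item the natural extension of $(X,f,\nu)$ is evenly Kakutani equivalent to
$S$, and in particular $h_\nu(f)=h(S)$;
\item $\int\ph\,d\nu=\int\ph\,d\mu$.
\end{enumerate}
\end{theorem}

The choice $\ph=0$ is always allowed. Simultaneous realization of an entropy
and an average is studied in \cite{HLTYZ} for several classes of systems,
including topologically expanding maps and topologically Anosov
homeomorphisms. The measures found there have uniquely ergodic supports,
which we do not claim. Theorem \ref{thmmain} also gives all intermediate
pressures (Corollary \ref{corpres}), and it sharpens the dichotomy between
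minimality and positive entropy found by Sun in \cite{Sun19}.

\begin{corollary}\label{corglu}
Assume that $(X,f)$ has the gluing orbit property. Then either it is
minimal, or every aperiodic ergodic automorphism of finite entropy is
Kakutani equivalent to the natural extension of one of its ergodic measures.
\end{corollary}

In the first case the system is a rotation of a compact abelian group
\cite{Sun20}.

Our starting point is the idea of \cite{Sun19}. There one glues pieces of two
non-recurrent orbits that stay away from both of their initial points. These
pieces act as markers: although the gaps cannot be chosen, the glued orbit
reveals both the gaps and the pieces. One such gluing gives a lower bound for
entropy. It gives no upper bound, since nothing is known below the scale of
tracing. We turn the marker property into a property of a finite family of
orbit segments that tolerates errors, and call such a family a \emph{code}.
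The main step, Proposition \ref{propstep}, shows that the glued orbits of one
code form a new code, at an arbitrarily small cost in length. So we can glue
infinitely many times, at finer and finer scales. In the limit the gaps
become the levels of a tower and carry no information of their own. This
determines the entropy exactly.

We also borrow from other sources. Building a measurable embedding by
successive corrections along Rokhlin towers is the scheme of \cite{Bur,CM}.
Limits of orbits under insertions of small density, and their relation with
Kakutani equivalence, are studied in \cite{KL}. Correcting Birkhoff sums at
every scale is a device of \cite{BBD}. The two combinatorial lemmas in
Section 4 are versions of known facts on codes for insertions and deletions
\cite{HS,Orl}.

All results are for discrete time, and $f$ need not be invertible. Section 2
collects definitions and quoted theorems. We construct a first code in
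Section 3 and glue codes in Section 4. Section 5 contains the proof of
Theorem \ref{thmmain}, and Section 6 its consequences, including Theorem
\ref{thment}. The examples in Section 7 concern the scope and the sharpness
of the results.

\section{Preliminaries}

Throughout, $f$ is a continuous map of a compact metric space $(X,d)$ to
itself, and $h(f)$ is its topological entropy. For a function $\ph$ on $X$
we write $\ph_n:=\sum_{j=0}^{n-1}\ph\circ f^j$. Norms on $\RR^D$ are
Euclidean.

\begin{definition}
Let $\xi=(\xi_j)$ be a sequence of points of $X$. The orbit segment $(x,n)$
is \emph{$(\ep,\eta)$-seen in $\xi$ at time $t$} if
$$\#\{0\le j<n: d(\xi_{t+j},f^j(x))>\ep\}\le\eta n.$$
\end{definition}

\begin{definition}
A point $z$ \emph{$(\ep,\delta)$-traces} the segments
$(x_1,n),\dots,(x_q,n)$ with \emph{tracing times} $0=p_1<\dots<p_q$ if
$$n\le p_{i+1}-p_i\le(1+\delta)n\quad\text{for }1\le i<q$$
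and each $(x_i,n)$ is $(\ep,\delta)$-seen in $(f^j(z))_{j\ge0}$ at time
$p_i$.
\end{definition}

\begin{definition}
$(X,f)$ has the \emph{approximate product property} if for all
$\ep,\delta>0$ there is $N(\ep,\delta)$ such that, for every
$n\ge N(\ep,\delta)$, every finite sequence of segments of length $n$ is
$(\ep,\delta)$-traced by some point.
\end{definition}

The definition in \cite{PS} uses infinite sequences, which is equivalent by
compactness. The \emph{gluing orbit property} asks that segments of
arbitrary lengths can be traced within $\ep$, with no exceptional times and
with gaps bounded in terms of $\ep$. It clearly implies the approximate
product property.

\begin{proposition}[{\cite[Theorem 2.1]{PS}}]\label{propps}
Assume that $(X,f)$ has the approximate product property. If $\mu\in\cM(f)$
and $h<h_\mu(f)$, then every neighborhood of $\mu$ contains an ergodic
measure of entropy greater than $h$.
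\end{proposition}

An \emph{automorphism} is an invertible measure preserving transformation of
a standard probability space. The \emph{natural extension} of $(X,f,\nu)$ is
the shift on $\{\xi\in X^\ZZ:\xi_{j+1}=f(\xi_j)\text{ for all }j\}$, with the
unique invariant measure under which $\xi_0$ has distribution $\nu$. Its
entropy is $h_\nu(f)$.

\begin{definition}[cf. \cite{ORW}]
Two ergodic automorphisms are \emph{Kakutani equivalent} if their first
return maps to some sets of positive measure are isomorphic. They are
\emph{evenly Kakutani equivalent} if the two sets can be chosen with the same
measure.
\end{definition}

\begin{proposition}\label{propclass}
Let $S$ be an aperiodic ergodic automorphism.
\begin{enumerate}
\item (Abramov \cite{Abr}) The first return map to a set of measure $1/c$
has entropy $c\,h(S)$.
\item (Krieger \cite{Kri}) If $A$ is a finite set with $|A|\ge e^{h(S)}+1$,
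then there is a measurable function $a$ with values in $A$ such that
$y\mapsto(a(S^jy))_{j\in\ZZ}$ is injective on a set of full measure.
\item For every $m\ge1$ there is a set of positive measure on which the
first return time takes only the values $m$ and $m+1$.
\end{enumerate}
\end{proposition}

For (3), take a set with all return times at least $m^2$ and cut each column
over it into pieces of heights $m$ and $m+1$. By (1), even Kakutani
equivalence preserves entropy.

We shall often use that $\sum_{j\le an}\binom nj\le e^{n\chi(a)}$ for
$0<a\le\frac12$, where $\chi(a)\to0$ as $a\to0$. The next lemma serves to
correct averages.

\begin{lemma}\label{lemfill}
Let $\ph:X\to\RR^D$ be continuous with $|\ph|\le1$. For $v\in R(\ph)$ and
$n,q\ge1$ there are $x_1,\dots,x_q\in X$ with
$$\Big|\sum_{i=1}^q\ph_n(x_i)-qnv\Big|\le\sqrt q\,n.$$
\end{lemma}

\begin{proof}
Choose the $x_i$ independently according to an invariant measure for which
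$\ph$ has integral $v$. The square of the left side has expectation at most
$qn^2$.
\end{proof}

\section{Codes of Orbit Segments}

The following notion takes the place of the two non-recurrent points of
\cite{Sun19}.

\begin{definition}\label{defcode}
An \emph{$(n,\ep,\eta)$-code} is a finite set $W$ of \emph{letters} together
with points $x_w\in X$, $w\in W$, such that the following holds for every
$\xi\in X^\ZZ$. If $(x_w,n)$ and $(x_{w'},n)$ are $(\ep,\eta)$-seen in $\xi$
at times $t$ and $t'$, and $|t-t'|\le\frac23n$, then $t=t'$ and $w=w'$.
\end{definition}

A code remains a code when $\ep$ or $\eta$ is decreased. In the next
proposition it is essential that $\ep$ and $\eta$ do not depend on $n$. No
tracing property is needed here.

\begin{proposition}\label{propfirst}
Let $\mu'$ be ergodic and $0\le h<h_{\mu'}(f)$. Let $\cG$ be a finite set of
continuous functions, possibly vector valued, and let $\tau>0$. Then there
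are $\ep,\eta\in(0,1)$ such that for every large multiple $n$ of $6$ there
is an $(n,\ep,\eta)$-code $W$ with $|W|\ge e^{hn}+3$ whose points $x=x_w$ all
satisfy
\begin{equation}\label{eqavg}
\Big|\frac1n g_n(x)-\int g\,d\mu'\Big|<\tau\quad\text{for every }g\in\cG.
\end{equation}
\end{proposition}

\begin{proof}
Take a Borel partition $\cP=\{P_1,\dots,P_J\}$ with $H:=h_{\mu'}(f,\cP)>h$
and put $\beta:=(H-h)/20$. Choose $\eta\in(0,\frac18)$ such that
\begin{equation}\label{eqball}
\sum_{j\le4\eta n}\binom nj J^j\le e^{\beta n}\quad\text{for every }n.
\end{equation}
Choose compact sets $C_i\subset P_i$ whose union $C$ has $\mu'(C)>1-\eta$.
Then choose $\ep\in(0,1)$ such that points of different $C_i$ are more than
$2\ep$ apart.

Let $n=6b$. The \emph{name} of $x$ is the word $u=u_0\cdots u_{n-1}$ with
$f^j(x)\in P_{u_j}$. We cut it into six consecutive \emph{parts} of length
$b$. Call $x$ \emph{good} if it satisfies \eqref{eqavg} and
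\begin{enumerate}[(i)]
\item the cylinder of each part of its name has measure at least
$e^{-(H+\beta)b}$;
\item the cylinder of its name has measure at most $e^{-(H-\beta)n}$;
\item $f^j(x)\notin C$ for at most $\eta n$ values of $j\in[0,n)$.
\end{enumerate}
By the ergodic theorem and the Shannon--McMillan--Breiman theorem, the
measure of the set of good points tends to $1$. So by (ii), for large $n$
the set $G$ of their names has at least $\frac12e^{(H-\beta)n}$ elements.

For $u\in G$ and $0\le s\le4b$ let $u^s:=u_s\cdots u_{s+2b-1}$. Let $\cN(u)$
be the set of words of length $2b$ that differ in at most $4\eta n$ places
from some $u^s$ with $1\le s\le4b$. By \eqref{eqball},
$|\cN(u)|\le ne^{\beta n}$.

We first discard the names with $u^0\in\cN(u)$. For such a name there is
$s\in[1,4b]$ such that $u_j=u_{j-s}$ for all but at most $4\eta n$ places
$j\in[s,s+2b)$. This interval contains one of the six parts. Reading from
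left to right, we can recover $u$ from $s$, the other five parts, the
exceptional places and the symbols at those places. By (i) and
\eqref{eqball}, the number of discarded names is at most
$$ne^{\beta n}e^{\frac56(H+\beta)n}.$$
As $H\ge20\beta$, this is $o(e^{(H-\beta)n})$. So for large $n$ at least
$\frac14e^{(H-\beta)n}$ names remain.

Next form a random set $Q$ of words of length $2b$, taking each word
independently with probability $\pi:=(2ne^{\beta n})^{-1}$. Keep a remaining
name $u$ if
$$u^0\in Q\quad\text{and}\quad\cN(u)\cap Q=\emptyset.$$
These two events are independent since $u^0\notin\cN(u)$, and the second has
probability at least $\frac12$. So we can fix $Q$ for which a proportion at
least $\pi/2$ of the remaining names is kept. Let $W$ be a maximal set of
kept names any two of which differ in more than $4\eta n$ places. By
\eqref{eqball}, for large $n$,
$$|W|\ge\frac{e^{(H-3\beta)n}}{16n}\ge e^{hn}+3.$$
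For $u\in W$ let $x_u$ be a good point with name $u$.

Suppose that $(x_u,n)$ and $(x_v,n)$ are $(\ep,\eta)$-seen in $\xi$ at times
$t$ and $t+s$, where $0\le s\le4b$. For all but at most $4\eta n$ values of
$j\in[0,n-s)$, the points $f^{s+j}(x_u)$ and $f^j(x_v)$ lie in $C$ and
within $2\ep$ of each other, so that $u_{s+j}=v_j$. If $s\ge1$, this gives
$v^0\in\cN(u)\cap Q$, which is impossible. Hence $s=0$, and then $u=v$ by
the choice of $W$.
\end{proof}

\section{Markers and Variable Gaps}

We now glue words in the letters of a code. A short head is put in front of
each word. It has two tasks: to mark where the word begins, and to identify
the word when a few of its letters are lost.

A \emph{matching of size $k$} between words $u$ and $u'$ consists of places
$i_1<\dots<i_k$ in $u$ and $i_1'<\dots<i_k'$ in $u'$ with
$u_{i_j}=u'_{i_j'}$ for every $j$. It \emph{has a fixed place} if
$i_j=i_j'$ for some $j$. Words with no large self-matching without fixed
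places are used for synchronization in \cite{HS}. For us this condition
plays the role of non-recurrence.

\begin{lemma}\label{lemmarker}
There is $\omega\in(0,1)$ such that for every large $\ell$ there is a set
$\cH_\ell\subset\{0,1\}^\ell$ with $|\cH_\ell|\ge2^{\ell/2}$ and the
following property. If $u,u'\in\cH_\ell$ have a matching of size at least
$(1-\omega)\ell$, then $u=u'$ and this matching has a fixed place.
\end{lemma}

\begin{proof}
Choose $\omega$ so small that for every $\ell$,
$$V:=\Big(\sum_{j\le\omega\ell}\binom\ell j\Big)^2\,2^{\omega\ell}
\le2^{\ell/4}.$$
Call a matching large if its size is at least $(1-\omega)\ell$. Each word
has a large matching with at most $V$ words.

Fix two increasing sequences of $k\ge(1-\omega)\ell$ places with
$i_j\ne i_j'$ for every $j$. The partial map $i_j\mapsto i_j'$ is increasing
and has no fixed point, so it has no cycle. It therefore splits the $\ell$
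places into $\ell-k$ chains. A word that is matched with itself by these
sequences is constant on each chain, so there are at most $2^{\omega\ell}$
such words. Thus at most $V$ words have a large self-matching without a
fixed place.

Remove these words. Let $\cH_\ell$ be a maximal subset of the rest in which
no two distinct words have a large matching. Then
$|\cH_\ell|\ge(2^\ell-V)/V\ge2^{\ell/2}$ for large $\ell$.
\end{proof}

Given a nonempty finite set $A$ and $m\ge1$, write
$$A':=A^m\cup A^{m+1}\quad\text{and}\quad W':=A'\sqcup\{0',1'\},$$
where $0'$ and $1'$ are two new symbols. The next lemma is a coloring
argument of the kind used in \cite{Orl}.

\begin{lemma}\label{lemhead}
Let $A$ be a nonempty finite set and $\theta\in(0,1)$. There is
$\gamma\in(0,\omega\theta]$ such that for every large $m$, with
$\ell:=\lceil\theta m\rceil$, there are maps
$$\hd:W'\to\cH_\ell\quad\text{and}\quad\bd:W'\to A'$$
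with the following properties.
\begin{enumerate}
\item $\bd(w)=w$ for every $w\in A'$.
\item If $\hd(w)=\hd(w')$, and $\bd(w)$ and $\bd(w')$ have a matching of
size at least $(1-\gamma)m$, then $w=w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word of $A'$ has a matching of size at least $(1-\gamma)m$ with at most
$$2\Big(\sum_{j\le\gamma m+1}\binom{m+1}j\Big)^2|A|^{\gamma m+1}$$
words of $A'$, itself included. For small $\gamma$ and all large $m$ this is
at most $2^{\theta m/4}$. Coloring greedily with at most $2^{\theta m/4}$
colors, we can give different colors to any two distinct words with such a
matching. Give two further colors to $0'$ and $1'$, and choose their bodies
arbitrarily. For large $m$ we have $2^{\theta m/4}+2\le|\cH_\ell|$, so the
colors can be taken in $\cH_\ell$. Let $\hd(w)$ be the color of $w$.
\end{proof}

If $W$ is an $(n,\ep,\eta)$-code, a word $u_1\cdots u_L$ in its letters
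stands for the sequence of segments $(x_{u_1},n),\dots,(x_{u_L},n)$.

\begin{proposition}\label{propstep}
Let $W=A\sqcup\{0,1\}$ be an $(n,\ep,\eta)$-code with $A\ne\emptyset$. Let
$0<\theta\le\frac1{20}$ and $0<\delta\le\min\{\frac\eta2,\frac1{20}\}$. Take
$\gamma$, a large $m$, and $\ell$, $\hd$, $\bd$ as in Lemma \ref{lemhead}.
For each $w\in W'$ let $x_w$ be any point that $(\frac\ep2,\delta)$-traces
the word $\hd(w)\bd(w)$. Then $W'$ is an
$(n',\frac\ep2,\frac{\gamma\eta}8)$-code for every integer $n'$ with
\begin{equation}\label{eqlength}
(1+\delta)(\ell+m+1)n\le n'\le\tfrac65mn.
\end{equation}
\end{proposition}

Note that the new error rate $\gamma\eta/8$ does not depend on $m$.

\begin{proof}
Fix tracing times $p_i(w)$ for every $w\in W'$. Suppose that $(x_w,n')$ and
$(x_{w'},n')$ are $(\frac\ep2,\frac{\gamma\eta}8)$-seen in $\xi$ at times
$t$ and $t'$, with $|t-t'|\le\frac23n'$. Write
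\begin{align*}
\hd(w)\bd(w)&=u_1\cdots u_L,& t_i&:=t+p_i(w),\\
\hd(w')\bd(w')&=u_1'\cdots u_{L'}',& t_i'&:=t'+p_i(w').
\end{align*}
By \eqref{eqlength}, the disjoint windows $[t_i,t_i+n)$ lie in $[t,t+n')$.
Call the place $i$ \emph{lost} if its window contains more than $\eta n/2$
times $j$ with $d(\xi_j,f^{j-t}(x_w))>\frac\ep2$. The number of lost places
is at most
$$\frac{\gamma\eta n'/8}{\eta n/2}\le\frac{\gamma m}3.$$
If $i$ is not lost, then $(x_{u_i},n)$ is $(\ep,\eta)$-seen in $\xi$ at time
$t_i$, by the triangle inequality and $\delta\le\eta/2$. The same statements
hold for $w'$.

Say that a place $i$ of $u$ and a place $i'$ of $u'$ are \emph{paired} if
$t_i=t'_{i'}$ and $u_i=u'_{i'}$. The pairs form a matching. Heads and bodies
use disjoint alphabets, so a head place can only be paired with a head
place, and a body place with a body place.

\emph{Claim.} At most $\gamma m$ places $i'$ with $t'_{i'}\in[t_1,t_L]$ are
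unpaired. The same holds with $w$ and $w'$ exchanged.

Indeed, such a $t'_{i'}$ is within $\frac12(1+\delta)n\le\frac23n$ of some
$t_i$. If neither $i$ nor $i'$ is lost, they are paired, because $W$ is a
code. Each $t_i$ is within $\frac23n$ of at most two of the times $t'_{i'}$.
So there are at most $\frac13\gamma m+\frac23\gamma m$ exceptions, which
proves the claim.

We compare the heads first. By symmetry we may assume for this step that
$t\le t'$. For $i'\le\ell$ we have
$$t_1\le t'_{i'}\le t+\tfrac45mn+(1+\delta)\theta mn\le t+mn\le t_L.$$
As $\gamma m\le\omega\ell$, the claim gives a matching of size at least
$(1-\omega)\ell$ between the heads. By Lemma \ref{lemmarker},
\begin{equation}\label{eqfixed}
\hd(w)=\hd(w')\quad\text{and}\quad t_j=t_j'\text{ for some }j\le\ell.
\end{equation}

This conclusion is symmetric in $w$ and $w'$. So to compare the bodies we
may assume instead that $t'_{L'}\le t_L$. Then every body place $i'$ has
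$t'_{i'}\in[t_j',t'_{L'}]\subset[t_1,t_L]$. By the claim, the bodies have a
matching of size at least $(1-\gamma)m$, and Lemma \ref{lemhead} gives
$w=w'$. Hence $p_j(w)=p_j(w')$, and \eqref{eqfixed} gives $t=t'$.
\end{proof}

\section{Kakutani Equivalence}

In this section we prove Theorem \ref{thmmain}.

\subsection{Constants and the first code}

Subtract $\int\ph\,d\mu$ from $\ph$, and then project $\ph$ orthogonally
onto the linear span of $R(\ph)$. The projection does not change integrals
against invariant measures. After rescaling, we may thus assume that
$\int\ph\,d\mu=0$, that $|\ph|\le1$, and that $R(\ph)$ contains the ball of
some radius $\kappa\in(0,1]$ about $0$ in the target space of $\ph$. This
space may be $\{0\}$.

Fix $h$ with $h(S)<h<h_\mu(f)$. Choose a finite set $\cG$ of continuous
functions $X\to[-1,1]$ and $\alpha\in(0,\frac1{40})$ such that
$(1+\alpha)h(S)<h$ and
$$\Big\{\nu\in\cM(f):\Big|\int g\,d\nu-\int g\,d\mu\Big|<10\alpha
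\text{ for every }g\in\cG\Big\}\subset U.$$
For $k\ge0$ put
$$\alpha_k:=4^{-k}\alpha\quad\text{and}\quad
\theta_k:=\frac{\kappa\alpha_k}{16}.$$
By Proposition \ref{propps} there is an ergodic $\mu'$ with
$h_{\mu'}(f)>h$, $|\int\ph\,d\mu'|<\theta_0/2$ and
$|\int g\,d\mu'-\int g\,d\mu|<\alpha$ for $g\in\cG$. Apply Proposition
\ref{propfirst} to $\mu'$, $h$, $\cG\cup\{\ph\}$ and $\tau=\theta_0/2$. It
gives $\ep$ and $\eta$, and we set $\eta_0:=\eta$.

Choose positive numbers $\ep_k$ with $\ep_0\le\ep$ and
$\ep_{k+1}\le\ep_k/2$ such that
\begin{align*}
d(x,y)\le\ep_k&\implies|\ph(x)-\ph(y)|\le\theta_k/4,\\
d(x,y)\le\ep_0&\implies|g(x)-g(y)|\le\alpha\quad\text{for every }g\in\cG.
\end{align*}
We shall construct a decreasing sequence $\eta_k$. As soon as $\eta_k$ is
known, we put
$$\delta_k:=\frac{\eta_k\theta_{k+1}}{16}.$$
This choice ensures that
\begin{equation}\label{eqdelta}
\delta_k\le\min\Big\{\frac{\eta_k}2,\frac{\alpha_k}{16}\Big\}
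\quad\text{and}\quad\sum_{j\ge k}\delta_j\le\alpha_k\eta_k.
\end{equation}

Proposition \ref{propfirst} gives $n_0\ge N(\ep_1,\delta_0)$ and an
$(n_0,\ep_0,\eta_0)$-code $W_0=A_0\sqcup\{0,1\}$ with
$|A_0|\ge e^{hn_0}+1$, such that for all $w\in W_0$ and $g\in\cG$,
\begin{equation}\label{eqstart}
|\ph_{n_0}(x_w)|\le\theta_0n_0\quad\text{and}\quad
\Big|\frac1{n_0}g_{n_0}(x_w)-\int g\,d\mu\Big|\le2\alpha.
\end{equation}

Put $c:=(1+\alpha)n_0$. The measure preserved by $S$ has no atoms, so there
is a set $Y_0$ of measure $1/c$. Let $S_0$ be the first return map to $Y_0$
and $\lambda$ the normalized measure on $Y_0$. By Proposition
\ref{propclass}, $h(S_0)=c\,h(S)<hn_0$, and there is a measurable
$a_0:Y_0\to A_0$ such that $(a_0(S_0^jy))_{j\in\ZZ}$ determines $y$ on a set
of full measure.

\subsection{The sequence of codes}

We construct sets $Y_0\supset Y_1\supset\cdots$ with first return maps $S_k$,
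$(n_k,\ep_k,\eta_k)$-codes $W_k=A_k\sqcup\{0,1\}$, and measurable maps
$a_k:Y_k\to A_k$. Each $W_k$ has its own two letters $0$ and $1$. We require
that
\begin{gather}
n_k\ge N(\ep_{k+1},\delta_k),\label{eqI}\\
1+\alpha_k\le\frac c{n_k\lambda(Y_k)}\le1+2\alpha_k,\label{eqII}\\
|\ph_{n_k}(x_w)|\le\theta_kn_k\quad\text{for every }w\in W_k.\label{eqIII}
\end{gather}
These hold for $k=0$. Assume that stage $k$ is complete.

Let $\gamma_k$ be given by Lemma \ref{lemhead} for $A_k$ and $\theta_k$, and
put $\eta_{k+1}:=\gamma_k\eta_k/8$. This fixes $\delta_{k+1}$. Only now do we
choose a large integer $m=m_k\ge2^{k+2}$. The limits below are taken as
$m\to\infty$. Put
$$\ell_k:=\lceil\theta_km\rceil,\qquad A_{k+1}:=A_k^m\cup A_k^{m+1},$$
let $W_{k+1}$ be $A_{k+1}$ with two new letters added, and take $\hd$ and
$\bd$ from Lemma \ref{lemhead}.

Choose $Y_{k+1}\subset Y_k$ on which the first return time $m(y)$ under
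$S_k$ is $m$ or $m+1$. For $y\in Y_{k+1}$ define
$$a_{k+1}(y):=a_k(y)\,a_k(S_ky)\cdots a_k(S_k^{m(y)-1}y)\in A_{k+1}.$$
By Kac's formula, $m\le\lambda(Y_k)/\lambda(Y_{k+1})\le m+1$. Put
$$n_{k+1}:=\Big\lfloor\frac c{(1+\alpha_{k+1})\lambda(Y_{k+1})}\Big\rfloor
\quad\text{and}\quad
q:=\Big\lfloor\frac{n_{k+1}}{(1+\delta_k)n_k}\Big\rfloor.$$
For large $m$, \eqref{eqI} and \eqref{eqII} hold at stage $k+1$. Moreover,
$$\frac{n_{k+1}}{mn_k}\to\Lambda:=\frac c{(1+\alpha_{k+1})n_k\lambda(Y_k)}
\le1+2\alpha_k<\frac65$$
and
$$\frac qm\to\frac\Lambda{1+\delta_k}\ge
\frac{1+\alpha_k}{(1+\alpha_k/4)(1+\alpha_k/16)}>1+\frac{\alpha_k}2.$$
Since $\theta_k\le\alpha_k/16$, for large $m$ we have
\begin{equation}\label{eqroom}
q-(\ell_k+m+1)\ge\frac{\alpha_km}4\quad\text{and}\quad
n_{k+1}\le\frac65mn_k.
\end{equation}

Let $w\in W_{k+1}$. The word $\hd(w)\bd(w)$ gives $L\le\ell_k+m+1\le2m$
segments of length $n_k$. By \eqref{eqIII}, the sum $\Sigma$ of $\ph$ over
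all of them has $|\Sigma|\le2\theta_kmn_k$. By \eqref{eqroom}, the vector
$$v:=-\frac\Sigma{(q-L)n_k}$$
has $|v|\le8\theta_k/\alpha_k=\kappa/2$, so $v\in R(\ph)$. By Lemma
\ref{lemfill} we can append $q-L$ further segments of length $n_k$ so that
the sum of $\ph$ over all $q$ segments has norm at most $\sqrt q\,n_k$.

By \eqref{eqI}, there is a point $x_w$ that $(\ep_{k+1},\delta_k)$-traces
these $q$ segments. Fix it together with its tracing times $p_i(w)$. All $q$
windows $[p_i(w),p_i(w)+n_k)$ lie in $[0,n_{k+1})$. In particular $x_w$
traces $\hd(w)\bd(w)$, and \eqref{eqroom} gives \eqref{eqlength}. So
$W_{k+1}$ is an $(n_{k+1},\ep_{k+1},\eta_{k+1})$-code by Proposition
\ref{propstep}.

Finally, the number of times in $[0,n_{k+1})$ outside the windows is
$n_{k+1}-qn_k\le\delta_kn_{k+1}+n_k$. Hence
\begin{align*}
|\ph_{n_{k+1}}(x_w)|
&\le\sqrt q\,n_k+qn_k\Big(\frac{\theta_{k+1}}4+2\delta_k\Big)
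+\delta_kn_{k+1}+n_k\\
&\le\Big(\frac{\theta_{k+1}}4+3\delta_k+\frac{\sqrt q+1}q\Big)n_{k+1}.
\end{align*}
As $\delta_k\le\theta_{k+1}/16$, this gives \eqref{eqIII} at stage $k+1$ for
large $m$. The induction is complete.

\subsection{The tower}

From now on invariant null sets are discarded without comment. In
particular, since $\lambda(Y_k)\to0$, no $S_0$-orbit meets $\bigcap_kY_k$.

Each $y\in Y_k$ can be written uniquely as $y=S_k^iy'$ with $y'\in Y_{k+1}$
and $0\le i<m(y')$. Put
$$o_k(y):=p_{\ell_k+i+1}(a_{k+1}(y')).$$
This is the time at which $x_{a_{k+1}(y')}$ starts to trace the $(i+1)$-th
letter of its body, which is $a_k(y)$. For $y\in Y_0$ let $y^{(k)}$ be the
first point of $Y_k$ in the list $y,S_0^{-1}y,S_0^{-2}y,\dots$, and put
$$s_k(y):=\sum_{j<k}o_j(y^{(j)}).$$
The windows at each stage are disjoint and ordered. By induction on $k$, it
follows that $0\le s_k<n_k$ and that $s_k$ increases strictly along the
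$S_0$-orbit from one visit to $Y_k$ until just before the next. Define
$$r(y):=s_k(S_0y)-s_k(y)\ge1\quad\text{for any $k$ with }S_0y\notin Y_k.$$
This does not depend on $k$, because $S_0y\notin Y_k$ implies
$(S_0y)^{(j)}=y^{(j)}$ for all $j\ge k$.

\begin{lemma}\label{lemroof}
$\int r\,d\lambda=c$.
\end{lemma}

\begin{proof}
Let $y\in Y_{k+1}$, and let $y^*$ be the last point of its forward
$S_0$-orbit before the return to $Y_{k+1}$. The sum of $r$ along the orbit
from $y$ to $y^*$, with $y^*$ excluded, is $s_{k+1}(y^*)-s_{k+1}(y)$. The
numbers $s_{k+1}(y)$ and $s_{k+1}(y^*)$ lie in the first and the last body
window of $a_{k+1}(y)$. So the sum lies between $(m_k-2)n_k$ and $n_{k+1}$.
Integrating over $Y_{k+1}$, we get
$$\frac{m_k-2}{m_k+1}\,n_k\lambda(Y_k)
\le\int_{\{y:\,S_0y\notin Y_{k+1}\}}r\,d\lambda
\le n_{k+1}\lambda(Y_{k+1}).$$
Both bounds tend to $c$ by \eqref{eqII}, and the domains of integration
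increase to $Y_0$.
\end{proof}

Let $Z:=\{(y,i):y\in Y_0,\ 0\le i<r(y)\}$ be the tower over $S_0$ with roof
$r$. Its map $T$ sends $(y,i)$ to $(y,i+1)$, or to $(S_0y,0)$ if
$i=r(y)-1$. It is ergodic for the probability measure $\rho$ given by
$\lambda/c$ on each level. Both $T$ and $S$ induce $S_0$ on a set of measure
$1/c$. So $T$ is evenly Kakutani equivalent to $S$.

For $y\in Y_k$ put $b_k(y):=T^{-s_k(y)}(y,0)$. We call
$$\{T^jb_k(y):0\le j<n_k\}$$
the \emph{$k$-block} of $y$, and $a_k(y)$ its \emph{label}. Summing the
definition of $r$ along orbits gives
\begin{equation}\label{eqblock}
\begin{aligned}
(y,0)&=T^{s_k(y)}b_k(y^{(k)})&&\text{for }y\in Y_0,\\
b_k(y)&=T^{o_k(y)}b_{k+1}(y^{(k+1)})&&\text{for }y\in Y_k.
\end{aligned}
\end{equation}
Thus each $k$-block lies in a $(k+1)$-block, where it occupies the window in
which its label is traced. Two points of $Y_k$ on one $S_0$-orbit have the
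same $y^{(K)}$ for large $K$. If they are distinct, their $k$-blocks occupy
disjoint parts of this $K$-block. Hence the $k$-blocks are pairwise disjoint.
Their union $Z_k$ increases with $k$, and by \eqref{eqII},
\begin{equation}\label{eqcover}
\rho(Z_k)=\frac{n_k\lambda(Y_k)}c\ge1-2\alpha_k.
\end{equation}
The set of $z$ for which $z$ and $Tz$ are not in a common $k$-block has
measure at most $2\alpha_k+1/n_k$, which tends to $0$. So for almost every
$z$, the blocks containing $z$ increase to its whole $T$-orbit.

\subsection{The limit measure}

Define $\Phi_k:Z_k\to X$ by
$$\Phi_k(T^jb_k(y)):=f^j(x_{a_k(y)})\quad\text{for }y\in Y_k,\ 0\le j<n_k.$$
Put
$$E_k:=\{z\in Z_k:d(\Phi_{k+1}(z),\Phi_k(z))>\ep_{k+1}\}
\quad\text{and}\quad F_k:=\bigcup_{j\ge k}E_j.$$
By \eqref{eqblock} and the tracing property, each $k$-block contains at most
$\delta_kn_k$ points of $E_k$. So $\rho(E_k)\le\delta_k$, and
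\eqref{eqdelta} gives
\begin{equation}\label{eqF}
\rho(F_k)\le\alpha_k\eta_k.
\end{equation}
The sets $Z_k\setminus F_k$ increase to a set of full measure, and
$\sum_{j\ge k}\ep_{j+1}\le\ep_k$. Hence $\Phi_k$ converges almost everywhere
to a measurable map $\Phi:Z\to X$, and
\begin{equation}\label{eqclose}
d(\Phi(z),\Phi_k(z))\le\ep_k\quad\text{for }z\in Z_k\setminus F_k.
\end{equation}
We have $\Phi_k(Tz)=f(\Phi_k(z))$ whenever $z$ and $Tz$ are in one
$k$-block. By continuity of $f$, $\Phi\circ T=f\circ\Phi$ almost everywhere.
So
$$\nu:=\Phi_*\rho$$
is an ergodic measure for $f$.

\begin{lemma}\label{lemint}
$\nu\in U$ and $\int\ph\,d\nu=0$.
\end{lemma}

\begin{proof}
By \eqref{eqIII}, $|\int_{Z_k}\ph\circ\Phi_k\,d\rho|\le\theta_k$. So
$\int\ph\,d\nu=0$ by dominated convergence. For $g\in\cG$, we get from
\eqref{eqcover}, \eqref{eqF} and \eqref{eqclose} that
$$\Big|\int g\,d\nu-\int_{Z_0}g\circ\Phi_0\,d\rho\Big|
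\le\rho(Z\setminus Z_0)+2\rho(F_0)+\alpha\le5\alpha.$$
By \eqref{eqstart} and \eqref{eqcover},
$$\Big|\int_{Z_0}g\circ\Phi_0\,d\rho-\int g\,d\mu\Big|\le4\alpha.$$
Hence $\nu\in U$.
\end{proof}

\begin{lemma}\label{leminj}
The map $\hat\Phi(z):=(\Phi(T^jz))_{j\in\ZZ}$ is injective on a set of full
measure.
\end{lemma}

\begin{proof}
Call a $k$-block \emph{intact} if it contains at most $\eta_kn_k$ points of
$F_k$. If an intact $k$-block with label $w$ starts at $T^tz$, then by
\eqref{eqclose} the segment $(x_w,n_k)$ is $(\ep_k,\eta_k)$-seen in
$\hat\Phi(z)$ at time $t$. By \eqref{eqF}, the $k$-blocks that are not
intact have total measure at most $\alpha_k$.

Call a $k$-block \emph{regular} if it is intact, it is not the last
$k$-block of its $(k+1)$-block, and the next $k$-block is intact. The set of
points that are in no regular $k$-block has measure at most
$4\alpha_k+1/m_k$, which is summable. So there is a set $Z^*$ of full
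measure whose points lie in regular $k$-blocks for all large $k$. We may
assume that the blocks containing a point of $Z^*$ increase to its whole
orbit.

Let $z,z'\in Z^*$ with $\hat\Phi(z)=\hat\Phi(z')=\xi$, and let $k$ be large.
Let the $k$-blocks containing $z$ and $z'$ start at $T^tz$ and $T^{t'}z'$,
say with $t\le t'$. The next $k$-block on the orbit of $z$ starts at
$T^{t^+}z$, where
$$t\le t'\le0<t+n_k\le t^+\le t+(1+\delta_k)n_k.$$
So $t'$ is within $\frac23n_k$ of $t$ or of $t^+$. The labels of the three
blocks are $(\ep_k,\eta_k)$-seen in $\xi$ at times $t$, $t'$ and $t^+$. As
$W_k$ is a code and $t'\ne t^+$, we conclude that $t=t'$ and that the
$k$-blocks containing $z$ and $z'$ have the same label.

The label of a $k$-block determines the positions and the labels of the
$(k-1)$-blocks in it, because the tracing times were fixed for each letter.
By induction it determines the positions and the labels of the $0$-blocks in
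it. These blocks start exactly at the points of $Y_0\times\{0\}$ that lie in
the $k$-block. Letting $k\to\infty$, we see that the orbits of $z$ and $z'$
visit $Y_0\times\{0\}$ at the same times, with the same values of $a_0$. By
the choice of $a_0$, $z=z'$.
\end{proof}

The map $\hat\Phi$ intertwines $T$ with the shift, takes its values in the
full orbits of $f$, and its zero coordinate has distribution $\nu$. By Lemma
\ref{leminj} it is an isomorphism between $(Z,T,\rho)$ and the natural
extension of $(X,f,\nu)$. As $T$ is evenly Kakutani equivalent to $S$, this
and Lemma \ref{lemint} complete the proof of Theorem \ref{thmmain}.

\section{Intermediate Entropies and Pressures}

Every $h\in[0,\infty)$ is the entropy of an aperiodic ergodic automorphism,
namely an irrational rotation or a Bernoulli shift. So Theorem
\ref{thmmain} has the following immediate consequence.

\begin{corollary}\label{corlevel}
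Assume that $(X,f)$ has the approximate product property. Let
$\ph:X\to\RR^D$ be continuous, let $v$ be in the relative interior of
$R(\ph)$, and let
$$0\le h<\sup\Big\{h_\mu(f):\mu\in\cM(f),\ \int\ph\,d\mu=v\Big\}.$$
Then there is an ergodic measure $\nu$ with $\int\ph\,d\nu=v$ and
$h_\nu(f)=h$.
\end{corollary}

By the variational principle, Theorem \ref{thment} is the case $\ph=0$.

\begin{proof}[Proof of Corollary \ref{corglu}]
If $(X,f)$ is not minimal, then $h(f)>0$ by \cite[Theorem 1.1]{Sun19}. Let
$S$ be aperiodic and ergodic with finite entropy. The tower of constant
height $k$ over $S$ is Kakutani equivalent to $S$ and has entropy $h(S)/k$.
For large $k$ this is less than $h_\mu(f)$ for some $\mu\in\cM(f)$, and
Theorem \ref{thmmain} applies to the tower.
\end{proof}

For a continuous $\psi:X\to\RR$, let
$P(\psi)=\sup\{h_\mu(f)+\int\psi\,d\mu:\mu\in\cM(f)\}$ be its topological
pressure.

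\begin{corollary}\label{corpres}
Assume that $(X,f)$ has the approximate product property and $h(f)>0$. If
$\min R(\psi)<P<P(\psi)$, then there is an ergodic measure $\nu$ with
$$h_\nu(f)+\int\psi\,d\nu=P.$$
\end{corollary}

\begin{proof}
Take $\mu_0,\mu_1\in\cM(f)$ with
$\int\psi\,d\mu_0<P<h_{\mu_1}(f)+\int\psi\,d\mu_1$. Entropy is affine. So
after mixing small amounts of other measures into $\mu_1$, we may assume
that $h_{\mu_1}(f)>0$ and that $\int\psi\,d\mu_1$ is in the relative
interior of $R(\psi)$.

If $\int\psi\,d\mu_1\le P$, let $\mu:=\mu_1$. Otherwise let $\mu$ be the
convex combination of $\mu_0$ and $\mu_1$ with $\int\psi\,d\mu=P$. In both
cases $v:=\int\psi\,d\mu$ is in the relative interior of $R(\psi)$ and
$0\le P-v<h_\mu(f)$. Apply Corollary \ref{corlevel} with $h=P-v$.
\end{proof}

\section{Examples}

\begin{example}
Let $(X,f)$ be transitive with the shadowing property. By compactness, for
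every $\delta>0$ any two points are joined by a $\delta$-pseudo-orbit whose
length is bounded in terms of $\delta$. Inserting these between orbit
segments and shadowing the result gives the gluing orbit property. So
Theorem \ref{thment} applies, and the upper semi-continuity assumed in
\cite{LO} is not needed for the existence of ergodic measures of all
intermediate entropies.
\end{example}

\begin{example}\label{exrot}
The product of an irrational rotation and a full shift has the gluing orbit
property \cite{Sun19} and positive entropy. Every invariant measure has the
rotation as a factor, so none is weakly mixing. Hence even Kakutani
equivalence cannot be replaced by isomorphism in Theorem \ref{thmmain}.
\end{example}

\begin{example}
There are ergodic automorphisms of finite positive entropy that are not
Kakutani equivalent to a Bernoulli shift \cite{Fel,ORW}. Passing to a tower
and then to a first return map, we get such an $S$ with $h(S)=\ln2$. The only
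measure of entropy $\ln2$ on the full shift on two symbols is Bernoulli. So
the inequality $h(S)<h_\mu(f)$ in Theorem \ref{thmmain} must be strict.
\end{example}

\begin{example}
Let $K$ be a uniquely ergodic subshift of positive entropy \cite{HK} in a
full shift $X$, and let $\ph(x):=d(x,K)$. Exactly one invariant measure has
$\int\ph\,d\mu=0$, and its entropy is positive. So Theorem \ref{thmmain} and
Corollary \ref{corlevel} can fail on the relative boundary of $R(\ph)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Abr} L. M. Abramov,
\emph{The entropy of a derived automorphism},
Dokl. Akad. Nauk SSSR \textbf{128} (1959), 647--650.

\bibitem{BBD} J. Bochi, C. Bonatti and L. J. D\'iaz,
\emph{Robust criterion for the existence of nonhyperbolic ergodic measures},
Comm. Math. Phys. \textbf{344} (2016), 751--795.

\bibitem{BV} T. Bomfim and P. Varandas,
\emph{The gluing orbit property, uniform hyperbolicity and large deviations
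principles for semiflows},
J. Differential Equations \textbf{267} (2019), 228--266.

\bibitem{Bur} D. Burguet,
\emph{Topological and almost Borel universality for systems with the weak
specification property},
Ergodic Theory Dynam. Systems \textbf{40} (2020), 2098--2115.

\bibitem{CM} N. Chandgotia and T. Meyerovitch,
\emph{Borel subsystems and ergodic universality for compact $\ZZ^d$-systems
via specification and beyond},
Proc. Lond. Math. Soc. \textbf{123} (2021), 231--312.

\bibitem{Fel} J. Feldman,
\emph{New $K$-automorphisms and a problem of Kakutani},
Israel J. Math. \textbf{24} (1976), 16--38.

\bibitem{HS} B. Haeupler and A. Shahrasbi,
\emph{Synchronization strings: codes for insertions and deletions
approaching the Singleton bound},
Proceedings of the 49th ACM Symposium on Theory of Computing (2017), 33--46.

\bibitem{HK} F. Hahn and Y. Katznelson,
\emph{On the entropy of uniquely ergodic transformations},
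Trans. Amer. Math. Soc. \textbf{126} (1967), 335--360.

\bibitem{HLTYZ} X. Hou, W. Lin, X. Tian, Y. Yuan and X. Zhao,
\emph{Conditional entropy realization and approximation by uniquely ergodic
measures}, arXiv:2606.28771.

\bibitem{Kri} W. Krieger,
\emph{On entropy and generators of measure-preserving transformations},
Trans. Amer. Math. Soc. \textbf{149} (1970), 453--464.

\bibitem{KL} D. Kwietniak and M. {\L}\c{a}cka,
\emph{Feldman--Katok pseudometric and the GIKN construction of nonhyperbolic
ergodic measures}, arXiv:1702.01962.

\bibitem{KLO} D. Kwietniak, M. {\L}\c{a}cka and P. Oprocha,
\emph{A panorama of specification-like properties and their consequences},
Contemp. Math. \textbf{669} (2016), 155--186.

\bibitem{LO} J. Li and P. Oprocha,
\emph{Properties of invariant measures in dynamical systems with the
shadowing property},
Ergodic Theory Dynam. Systems \textbf{38} (2018), 2257--2294.

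\bibitem{Orl} A. Orlitsky,
\emph{Interactive communication of balanced distributions and of correlated
files}, SIAM J. Discrete Math. \textbf{6} (1993), 548--564.

\bibitem{ORW} D. S. Ornstein, D. J. Rudolph and B. Weiss,
\emph{Equivalence of measure preserving transformations},
Mem. Amer. Math. Soc. \textbf{37} (1982), no.~262.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan,
\emph{Large deviations estimates for dynamical systems without the
specification property. Application to the $\beta$-shifts},
Nonlinearity \textbf{18} (2005), 237--261.

\bibitem{QS} A. Quas and T. Soo,
\emph{Ergodic universality of some topological dynamical systems},
Trans. Amer. Math. Soc. \textbf{368} (2016), 4137--4170.

\bibitem{Sun19} P. Sun,
\emph{Minimality and gluing orbit property}, arXiv:1808.00985.

\bibitem{Sun20} P. Sun,
\emph{Zero-entropy dynamical systems with the gluing orbit property},
arXiv:1810.08980.

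\bibitem{Sunie} P. Sun,
\emph{Ergodic measures of intermediate entropies for dynamical systems with
the approximate product property}, arXiv:1906.09862.

\end{thebibliography}

\end{document}
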